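# Downward closures of higher-order tree languages are computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parys proved that finiteness is decidable for the tree language of a nondeterministic higher-order recursion scheme. We prove that the whole downward closure of this language under homeomorphic embedding is computable. This was previously known for word languages and for safe schemes. We also show that the known route for safe schemes cannot be extended: model checking against alternating B-automata is undecidable for unsafe schemes of order two. This answers a question of Barozzini, Clemente, Colcombet and Parys.

## 1. Results

As in [1], a nondeterministic scheme $G$ is a deterministic recursion scheme with a binary choice symbol $\mathsf{br}$. Equivalently, it is a closed $\lambda Y$-term of sort $o$. Its language $L(G)$ consists of the finite trees obtained from its Böhm tree by resolving the choices.

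The embedding $\sqsubseteq$ on finite ranked trees is the least relation such that

- $s\sqsubseteq a(t_1,\dots,t_k)$ if $s\sqsubseteq t_i$ for some $i$;
- $a(s_1,\dots,s_k)\sqsubseteq a(t_1,\dots,t_k)$ if $s_i\sqsubseteq t_i$ for all $i$.

The *downward closure* $L{\downarrow}$ is the set of trees that embed in a member of $L$. It is always regular, but need not be computable.

### Previous results

The main theorem of Parys [1] is that finiteness of $L(G)$ is decidable. Stronger results are known in two directions.

**All schemes, counting letters.** Simultaneous unboundedness of several letters is decidable [2, 3], and its exact complexity is known [4]. Model checking is decidable for an extension of MSO by an unbounding quantifier [5]. By Zetzsche's method [6], downward closures of *word* languages are computable [3]. For indexed languages their complexity was recently determined [7].

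**Safe schemes, whole trees.** Downward closures of tree languages were computed for regular languages by Goubault-Larrecq and Schmitz [8], and for *safe* schemes by Barozzini, Clemente, Colcombet and Parys [9]. The latter reduce the task to the *diagonal problem for trees*: is there, for each $n$, a tree in the language in which given letters occur at least $n$ times on every branch? They solve that problem by model checking safe schemes against alternating B-automata, and leave open whether safety can be dropped. Safety restricts the generated languages even for words [10].

### New results

**Theorem 1.** *Given any nondeterministic scheme $G$, safe or not, one can compute a finite tree automaton for $L(G){\downarrow}$.*

A language is finite exactly when its downward closure is finite. So Theorem 1 contains the main theorem of [1], as well as the downward-closure theorems of [3] and [9]. We claim no complexity bound.

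**Corollary 2.** *For arbitrary schemes it is decidable whether $L(G)$ has bounded Strahler number, and whether $L(G)$ and $L(G')$ are separable by a piecewise testable tree language.*

**Theorem 3.** *For schemes of order two, the diagonal problem for trees is undecidable, even for one letter. So is model checking against a fixed alternating B-automaton with one counter and no resets.*

Order two is optimal, since schemes of order at most one are safe.

### Tools

We use three published results.

- **(K)** The embedding is a well-quasi-order [11].
- **(O)** The Böhm tree of a scheme has a decidable MSO theory, uniformly in the scheme [12]. Hence one can decide whether $L(G)$ meets a given regular language.
- **(CL)** Given an MSO formula $\psi(X)$ over finite labelled trees, one can decide whether there is an $n$ such that every tree has a set $X$ with $|X|\le n$ and $\psi(X)$. This is a case of boundedness for cost monadic logic [13].

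We treat one order at a time, as in [1, 3]. Section 2 follows the ideal decompositions of [6, 8, 9]. The covers in Section 3 are a form of Taylor expansion [14], and the path summaries in Section 6.2 imitate the types of [15].

Trees grow downwards, and "above" and "below" allow equality. The *height* of a tree is its number of levels.

## 2. Reduction to patterns

*Patterns* are given by
$$\pi::=a(\pi_1,\dots,\pi_k)\mid C^*.\pi .$$
Here a *context* $C$ is a finite tree whose root and inner nodes are letters and whose leaves are patterns or holes. It has at least one hole. We write $C[t]$ for the result of filling all holes with $t$.

An *instance* of $a(\pi_1,\dots,\pi_k)$ consists of $a$ over instances of the $\pi_i$. An instance of $C^*.\pi$ is either an instance of $\pi$, or a copy of $C$ with its patterns replaced by instances and its holes replaced by instances of $C^*.\pi$.

Let $\pi[n]$ be the instance in which every star is unfolded to depth exactly $n$. Then $\pi[n]\sqsubseteq\pi[n+1]$. Put $I(\pi)=\{\pi[n]:n\in\mathbb N\}{\downarrow}$.

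For a finite set $F$ of trees, let $D_F$ be the set of trees in which no member of $F$ embeds.

**Lemma 4.** *From $F$ one can compute an automaton for $D_F$ and a finite set $\Pi$ of patterns with $D_F=\bigcup_{\pi\in\Pi}I(\pi)$.*

*Proof.* Let the state of a tree be the set of subtrees of members of $F$ that embed in it. This defines a deterministic bottom-up automaton for $D_F$. The state of a node contains the states of its children.

By induction on $|p|$, we build for each reachable state $p$ a finite set $\Pi_p$ with two properties. All $\pi[n]$ with $\pi\in\Pi_p$ have state $p$, and every tree of state $p$ embeds in one of them. The union of the $\Pi_p$ over accepting states is then the required set.

Take each transition $a(p_1,\dots,p_k)\to p$ between reachable states. Replace each $p_i=p$ by a hole and each other $p_i$ by a member of $\Pi_{p_i}$, in all possible ways. This gives patterns $e_1,\dots,e_s$ and contexts $C_1,\dots,C_l$. If $l=0$, take the $e_i$. Otherwise let $C=C_1[C_2[\cdots C_l]]$.

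- If $C$ has one hole, take the patterns $C^*.e_i$.
- If $C$ has several holes, fill the holes of a large power of $C$ with the $e_i$, using each at least once. Call the result $e$, and take $C^*.e$.

The first property is clear. For the second, fix a large depth for the inner stars. A copy of $C_i$ whose holes contain trees that embed in $t$ itself embeds in $C[t]$. Induction on the tree finishes the proof. ∎

**Proposition 5.** *Given $G$ and $\pi$, one can decide whether $I(\pi)\subseteq L(G){\downarrow}$.*

*Proof of Theorem 1 from Proposition 5.* Enumerate finite sets $F$. Test $L(G)\subseteq D_F$ by (O), and test $D_F\subseteq L(G){\downarrow}$ by Lemma 4 and Proposition 5. Both tests succeed exactly when $L(G){\downarrow}=D_F$. By (K), this holds for some $F$. ∎

Sections 3–6 prove Proposition 5. Fix $G$ and $\pi$. Let $c$ be the number of stars in $\pi$, and let $r\ge1$ bound the number of holes in each of its contexts.

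## 3. Terms at intermediate orders

We use simply typed terms of the form
$$B::=a(B_1,\dots,B_k)\mid x(\ell_1,\dots,\ell_k)\mid @(A,\ell_1,\dots,\ell_k),\qquad A::=\lambda x_1\dots x_k.B ,$$
where $k=0$ is allowed. Each $\ell_i$ is a finite list of abstractions of the appropriate sort, represented by binary list nodes.

A node $x(\cdots)$ is a *call* and has a *pointer* to its binder. A node $@(A,\cdots)$ is a *redex* with *head* $A$. The symbol of a node records its kind and sort and, for a call, the position of the variable in its binder. It does not record variable names. Only finitely many symbols will occur, so the number of children of a node is at most some $\Delta\ge1$.

A term has *level $j$* if all called variables have order less than $j$, and its redexes carry lists only for arguments of order less than $j$. The other lists are omitted.

Write the rules of $G$ as $X\vec x\to t_X$, with $t_X$ of sort $o$. Translate applicative terms of sort $o$ by
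$$\langle a\,\vec t\,\rangle=a(\langle t_1\rangle,\dots),\qquad \langle x\,\vec t\,\rangle=x([t_1],\dots),\qquad \langle X\,\vec t\,\rangle=@(\lambda\vec x.\langle t_X\rangle,[t_1],\dots).$$
Here $[t]$ is the one-element list containing $\lambda\vec y.\langle t\,\vec y\rangle$. The start symbol translates to a possibly infinite term $\Lambda_m$ of some level $m$.

### Unfolding

Let $M^+$ be a closed term of sort $o$ and level $j+1$. Abstractions in lists have order at most $j$. Hence every variable of order $j$ is bound by the head of a redex. The members of the corresponding list are its *definitions*. Calls to such variables are *$j$-calls*, and the list nodes of these lists are *auxiliary*.

A *selection* $\sigma$ assigns to each $j$-call a definition of its variable. A *step* goes from a non-auxiliary node to a non-auxiliary child, or from a $j$-call $z$ to the root of $\sigma(z)$. A $j$-call lies below the redex holding its definitions, and precedes them in preorder. Therefore:

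> **(E)** A sequence of steps never repeats a node. It can enter the subtree of a non-auxiliary node only through that node.

The *unfolding* along $\sigma$ is the tree of sequences of steps from the root. A sequence gets the symbol of its last node, except that a $j$-call becomes a redex whose head is the selected definition. By (E), the remaining pointers carry over. The unfolding has level $j$, and is finite if $M^+$ is.

Let $\Lambda_j$ be the unfolding of $\Lambda_{j+1}$ along its unique selection. On finite terms with one-element lists, unfolding preserves $\beta$-equality. A finite prefix of $\Lambda_j$ depends only on a finite prefix of $\Lambda_{j+1}$. Thus erasing the redex and $\lambda$ nodes of $\Lambda_0$ gives the Böhm tree of $G$, with infinite erased chains representing divergence.

A *cover* of $\Lambda_j$ is obtained top-down by keeping one child of each $\mathsf{br}$ and replacing each list $[A]$ by any finite list of covers of $A$, possibly empty. Let $\mathcal M_j$ be the set of finite covers of $\Lambda_j$.

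**Lemma 6.**

1. *Erasing the $\mathsf{br}$, redex and $\lambda$ nodes from the members of $\mathcal M_0$ gives $L(G)$.*
2. *Every unfolding of a member of $\mathcal M_{j+1}$ is in $\mathcal M_j$.*
3. *Every $M\in\mathcal M_j$ is the unfolding of some $M^+\in\mathcal M_{j+1}$ along a bijective selection. The nodes of $M$ can then be identified with the non-auxiliary nodes of $M^+$.*
4. *After adding finitely many labels, $\mathcal M_m$ and its pointers are MSO-definable.*

*Proof.* Items 1 and 2 follow from the definitions.

For item 3, each node of $M$ originates in a node of $\Lambda_{j+1}$, and origins do not repeat along a branch. Consider each redex of $M$ that originates in a $j$-call. Cut off its head, and put that head in the list of the called variable, at the ancestor originating in the redex that declares this variable. The result covers $\Lambda_{j+1}$. No node gains a non-auxiliary ancestor, so every call keeps its binder. Select for each call the head that was cut from it.

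For item 4, $\Lambda_m$ is assembled from finitely many finite pieces, one per rule, and every pointer stays in its piece. Label each node by its position in its piece. ∎

## 4. Networks and checkers

### Networks

A *network* on a finite term is a finite directed multigraph whose vertices are located at nodes of the term. Each vertex has an ordered list of at most $r$ outgoing edges. Some vertices are *sources*. Some vertices with outgoing edges are *gates*. Edges are of two kinds:

- a *pointer edge* goes from a vertex at a call to a vertex at its binder;
- a *track* may join any two vertices.

The *span* of an edge is the path in the term between its two locations. The *congestion* of a family of paths is the largest number of them containing one node. A network has *width* at most $K$ if each node holds at most $K$ vertices and the spans of the tracks have congestion at most $K$. Pointer edges may have arbitrary congestion.

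A *ranking* gives each vertex a natural number so that every vertex of rank $h>0$ satisfies one of the following:

- it has a successor of rank at least $h$;
- it is a gate, and all its successors have rank at least $h-1$.

A network is *$n$-good* if some ranking gives every source rank at least $n$. Subdividing edges does not affect this. So we can make a network *local*, meaning that each track spans at most one tree edge, at the cost of a computable increase in width.

### Checkers

A *checker of level $j$* has a finite set $Q$ of labels, a regular language of $Q$-labelled trees, and a regular word language $R\subseteq Q^*$. It *accepts* a labelled term from $\mathcal M_j$ if the tree is in the tree language and, for every pointer, the word from the binder down to the call is in $R$.

Each label includes the node's symbol. It also describes a fixed number of vertices at that node, with their status and outgoing edges. An edge is given by a direction (same node, parent, a child, or binder) and the number of its target vertex there. Thus every accepted term carries a local network, the checker's *output*.

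By enlarging $Q$, a checker can do the following.

- **(C1)** It can guess a family of paths of congestion at most a given constant, by numbering the paths through each node and recording how they continue. It can therefore guess networks of a given width, and test MSO properties of their tracks.
- **(C2)** It can copy finite information from a binder to its calls, verifying the copies with $R$. So it can compare the two ends of a pointer edge.
- **(C3)** It can *trace* a set of pointers of congestion at most a given constant. It guesses their paths and verifies with $R$ that each joins the call to its binder. Traced pointers become MSO-definable.

### Systems

Let $1\le d\le r$. A *$d$-system* in a network consists of distinct vertices called *hubs*, arranged as a complete $d$-ary tree, and simple paths called *wires*. We require:

- Each non-leaf hub is a gate. Each of its outgoing edges starts one wire, which ends at a child hub. Every child is reached.
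- No hub is inside a wire, and wires with different ends have no common inner vertex.
- No pointer edge of a wire is incident with a hub.

Thus an edge lies on at most $r$ wires, all with the same end. A complete $1$-ary tree is a path.

Consider a family of vertex-disjoint systems coloured by $1,\dots,c$, and let $k_i$ be the number of systems of colour at most $i$. For $g:\mathbb N\to\mathbb N$, the family is *$g$-large* if

- every source reaches the root hub of one of the systems, and
- every system of colour $i$ has height at least $g(k_i)$.

A checker is *unbounded* if it has an $n$-good output for every $n$. It is *strongly unbounded* if, for every $g$, some output contains a $g$-large family.

Strongly unbounded implies unbounded. Indeed, give each hub its distance from the leaf level, and rank each vertex by the largest such number that it can reach, or by $0$ if there is none.

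**Lemma 7.** *One can compute a checker of level $0$ that is strongly unbounded if $I(\pi)\subseteq L(G){\downarrow}$, and is unbounded only if this inclusion holds.*

*Proof.* The checker guesses a parsed instance of $\pi$ and an embedding of it in the erased term. This is a regular condition.

Each use of a star $C^*.\pi'$ in the instance is a tree of copies of $C$, with instances of $\pi'$ at its leaves. Output this tree as a network. Each copy of $C$ is a gate with one track per hole, leaves have no outgoing edges, and the root is a source. Locate each vertex at the image of the first letter of its copy or instance. The width is bounded in terms of $\pi$. Subdivide to make the network local.

Suppose the inclusion holds. Number the stars so that enclosing stars come first, and use these numbers as colours. Unfold each star uniformly. The number $k_i$ depends only on the depths chosen for earlier stars, so we can successively choose depth $g(k_i)$ for star $i$. The resulting instance is in $I(\pi)$ and gives a $g$-large family.

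Conversely, take an $n$-good output. We show by induction on subpatterns $\pi'$ that $\pi'[n]$ embeds in every guessed instance of $\pi'$. For a star, use a second induction on its tree of copies. Below a vertex of rank at least $h$ there embeds the depth-$h$ unfolding of that star, with its inner stars unfolded to depth $n$. For $h=0$, use any leaf. For $h>0$, the two alternatives in the definition of a ranking are the two rules defining $\sqsubseteq$. Hence $\pi[n]\in L(G){\downarrow}$. ∎

**Lemma 8.** *Unboundedness of a checker of level $m$ is decidable.*

*Proof.* A *plan* assigns to each vertex one instruction: stop, follow one specified edge, or, at a gate only, count and follow any edge.

A network is $n$-good exactly when, for some plan, every path that obeys the plan from a source to a stop counts at least $n$ times. A ranking gives such a plan by stopping at rank $0$. Conversely, rank each vertex by the least count on such a path from it to a stop, capped at $n$.

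By Lemma 6(4), acceptance and the output are MSO-definable. Consider trees labelled with a run of the checker and a plan. Let $\psi(X)$ say that either the labelling is invalid, or some path obeys the plan from a source to a stop and counts only at nodes in $X$. We may take the path simple, and each node holds boundedly many vertices. So (CL) decides the question. ∎

The following statement, applied $m$ times, completes the proof of Proposition 5.

**Proposition 9.** *From a checker $\mathcal C$ of level $j<m$ one can compute a checker $\mathcal C^+$ of level $j+1$ such that:*

1. *if $\mathcal C^+$ is unbounded, so is $\mathcal C$;*
2. *if $\mathcal C$ is strongly unbounded, so is $\mathcal C^+$.*

The difficulty is that a variable in $M^+$ may have arbitrarily many definitions, whereas a finite label can distinguish only a fixed number of them. We will thin the systems and make calls share definitions.

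## 5. Three combinatorial lemmas

Let $V$ be a complete $d$-ary tree. A *minor* of height $1$ is a single vertex. A minor of height $h+1$ is a vertex together with a minor of height $h$ in each of its $d$ child subtrees. For $Y\subseteq V$, let $\dim Y$ be the greatest height of a minor inside $Y$, with $\dim\emptyset=0$. Then
$$\dim(Y\cup Y')\le\dim Y+\dim Y'. \tag{1}$$
Indeed, a red and blue tree of height $a+b-1$ has a red minor of height $a$ or a blue minor of height $b$. If the root is red, apply induction with $a-1$ and $b$ to each child subtree. The blue case is symmetric.

A minor of the hubs of a system is again a system: prolong its wires, following one fixed wire into each further hub.

In the next two lemmas, the vertices of each complete tree are located at nodes of a finite host tree. Each host node has at most $\Delta$ children and holds at most $K$ vertices of each complete tree.

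**Lemma 10 (zones).** *Let $V_1,\dots,V_k$ have height at least $k(\Delta n+K)$. There are pairwise disjoint connected sets $Z_1,\dots,Z_k$ of host nodes such that $V_i$ has a minor of height $n$ located in $Z_i$.*

*Proof.* In the remaining host tree, choose a lowest node whose subtree holds a set of dimension at least $n$ from some unserved $V_i$. Assign that subtree to $V_i$ and remove it. By (1), every other unserved tree loses at most $\Delta(n-1)+K$ in dimension. So the process can be repeated until all trees are served. ∎

Suppose the vertices $w$ of a minor have distinct *anchors* $a(w)$, each a host node above the location of $w$. The minor is

- a *comb* if the anchors lie on one downward path, and $a(w)$ is the lowest node of this path above the location of $w$;
- a *nest* if $w$ is above $w'$ exactly when $a(w)$ is above $a(w')$, and $a(w)$ is the lowest anchor above the location of $w$.

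Both properties pass to minors.

**Lemma 11 (anchors).** *For every $n$ there is an $N$, depending only on $n,r,\Delta,K$, such that every located $V$ of height $N$ has a comb or a nest of height $n$.*

*Proof.* Suppose there is no comb of height $n$.

*Claim.* For every $h$ there is an $h'$ with the following property. For each minor $U$ of height $h'$, there are $d+1$ pairwise incomparable host nodes, each having a subset of $U$ of dimension at least $h$ in its subtree.

Call a node with such a subset *heavy*. If the claim fails, the heavy nodes are covered by $d$ paths from the root. Attach each vertex of $U$ to the lowest heavy node above it. By (1), the class attached to one node has dimension at most $e=K+\Delta h$. Also, the vertices attached to one of the $d$ paths have dimension at least $h'/d$.

Let $s$ be the number of vertices of a complete $d$-ary tree of height $n$. Every minor of height $se+1$ meets more than $s$ classes. If $h'=dn(se+1)$, we can therefore choose, top-down, a minor of height $n$ attached to distinct nodes of that path. This is a comb, a contradiction. The claim follows.

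We now find numbers $N_i$ such that every minor of height $N_i$ located below a node $z$ contains a nest of height $i$ with root anchor $z$. Take $N_1=1$ and $N_{i+1}=1+h'$, where $h'$ is given by the claim for $h=N_i$.

Give the root $w$ of the minor the anchor $z$. For each of its $d$ child subtrees, the claim gives $d+1$ incomparable candidate nodes, necessarily strictly below $z$. Discard from each family the candidate above the location of $w$, if there is one.

Choose one candidate per family, always taking a deepest remaining candidate and deleting those comparable with it. Each choice deletes at most one candidate from every other family. We obtain $d$ pairwise incomparable nodes, and apply induction below them. ∎

For the third lemma, consider a directed graph with gates in which some edges belong to *calls*, and each call belongs to a *variable*. Assume the following for a constant $K$.

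- **(R1)** A call has at most $K$ edges. Each of these edges has one of $K$ *classes*.
- **(R2)** Let edges $e,e'$ of the same class belong to distinct calls $u,u'$ of one variable. Then we may *redirect $u$ to $u'$*. This changes only the targets of edges of $u$, and gives $e$ the target of $e'$.
- **(R3)** After any redirections, a simple path contains at most $K$ edges from calls of any one variable.

Some calls are *protected* and may not be redirected.

A *rooted system* is a system with a *trunk*: a possibly empty simple path from a start vertex to the root hub, otherwise disjoint from the system. We count the trunk as the wire into the root. A wire or system *uses* a call if it contains one of that call's edges.

**Lemma 12 (sharing).** *There is a number $B$, computable from $K$ and $r$, such that for every $n$ there is an $N(n)$ with the following property. Given a rooted system of height $N(n)$, one can make at most $N(n)$ redirections and obtain a rooted system of height $n$ that uses at most $B$ unprotected calls of each variable.*

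*The new system has the same start. Its vertices and hubs are among the old vertices and hubs, respectively. Its arity may be smaller.*

*Proof.* The wires into the hubs on one branch are covered by $r$ simple paths. Hence they use at most $b=rK$ calls of each variable. Put $B=b+Kb\,r^{K+1}$.

We use induction on the arity $d$. For $d=1$, keep the top $n$ levels.

Let $d\ge2$. The *block* at a hub $w$ is the system formed by the $n$ levels starting at $w$, with the trunk prolonged to $w$. If some block uses at most $B$ unprotected calls of each variable, we are done. Assume that none does. We construct a $(d-1)$-system of any prescribed height, with the required old height and the number of redirections bounded in terms of that height and $n$. Induction then finishes the proof.

**One merge in each block.** In the block at $w$, take a variable with more than $B$ used unprotected calls. Discard the at most $b$ calls used by wires into $w$ or its ancestors.

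For each remaining call $u$, choose a topmost hub $t_u$ of the block such that a wire into $t_u$ uses $u$. Choose such a wire, and let $e_u$ be its first edge belonging to $u$.

More than $b\,r^{K+1}$ of these edges have the same class. Keep only their calls. A branch contains $t_u$ for at most $b$ calls, so we can keep more than $r^{K+1}$ calls whose hubs $t_u$ are pairwise incomparable. In the tree spanned by these hubs, some $t_u$ has at least $K+2$ branching ancestors.

Call a hub $v$ *bad for $u$* if

- $v$ is the parent of $t_u$, or
- $v$ is the lowest common ancestor of $t_u$ and an incomparable hub $t$ of the whole system such that a wire into $t$ uses $u$.

There are at most $K+1$ bad hubs. So there is another kept call $u'$ such that the lowest common ancestor $v$ of $t_u$ and $t_{u'}$ is not bad for $u$. Call $(v,u,u')$ a *merge*.

After redirecting $u$ to $u'$, all wires leaving $v$ towards $t_u$ can be prolonged to $t_{u'}$. Go down to the parent of $t_u$, follow the chosen wire through $e_u$, and continue along the part of the chosen wire into $t_{u'}$ after $e_{u'}$. Thus the merge has $d-1$ *exits*: the hub $t_{u'}$, and the children of $v$ that are above neither $t_u$ nor $t_{u'}$.

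**Compatible merges.** Without yet redirecting anything, build a complete $(d-1)$-ary tree $E$ of merges. The children of a merge are merges in the blocks at its exits. Each level of $E$ consumes at most $n$ levels of the system.

Colour $E$ top-down with $K+2$ colours, so that $(v,u,u')$ differs in colour from every ancestor merge whose hub is bad for $u$. By (1), $E$ has a monochromatic minor $E'$ whose height is at least a $1/(K+2)$ fraction of that of $E$. Make the redirections of $E'$, use the hubs $v$ of its merges as new hubs, and prolong the wires and the trunk as described.

We check that these redirections do not disturb each other. Let $X$ be the set of old hubs above some $t_u$ or $t_{u'}$ from $E'$. The new wires consist of pieces of old wires into $X$. Fix a merge $(v,u,u')$ in $E'$, and suppose that an old wire into $t\in X$ uses $u$.

- The hub $t$ is not strictly above $t_u$, by the choice of $t_u$.
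- It is not strictly below $t_u$, because $X$ contains no such hub.
- It is not incomparable with $t_u$. Otherwise their lowest common ancestor would be bad for $u$. By construction, that ancestor is $v$ or the hub of an ancestor merge in $E'$, and none of these is bad for $u$.

So $t=t_u$. Of the wires into $t_u$, we retain only the chosen prefix ending with $e_u$. Thus $e_u$ is the only retained edge of $u$. In particular, $u$ plays neither role in any other merge of $E'$.

Finally, new wires with different ends use old wires into disjoint sets of hubs. They therefore form a rooted $(d-1)$-system. ∎

## 6. Proof of Proposition 9

In this section, *bounded* means bounded by a number computable from $G$, $\pi$ and $\mathcal C$.

We first construct a checker $\mathcal C'$ of level $j$ with a parameter $K'$, and then $\mathcal C^+$ with a parameter $K^+$. Part 1 of the proposition holds for all parameter values. The proof of part 2 shows that computable values suffice, with $K'$ chosen first.

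### 6.1 The checker $\mathcal C'$

A *simulation* of a network $H'$ in a network $H$ consists of a map $\varphi$ from vertices of $H'$ to vertices of $H$, and a set $U$ of vertices of $H$, such that:

- **(S1)** For every edge $v\to w$ of $H'$ there is a nonempty path from $\varphi(v)$ to $\varphi(w)$. If $v$ is a gate, then $\varphi(v)$ is a gate of the same out-degree, and the path for the $i$-th edge of $v$ starts with the $i$-th edge of $\varphi(v)$.
- **(S2)** The set $U$ contains the sources of $H$. Every vertex of $U$ is the image of a source of $H'$ or has a successor in $U$.

Given a simulation, if $H'$ is $n$-good then so is $H$. To see this, rank a vertex $x$ of $H$ by the largest rank of a vertex $v$ such that $x$ reaches $\varphi(v)$, or by $0$ if there is none. This is a ranking by (S1). Then raise all ranks on $U$ to at least $n$. It remains a ranking by (S2).

The checker $\mathcal C'$ runs $\mathcal C$, obtaining $H$. It guesses a network $H'$ of width at most $K'$, a simulation, and a set of traced pointers. The map $\varphi$ is encoded by paths joining the locations of $v$ and $\varphi(v)$. These paths and the traced pointers must have congestion at most $K'$.

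For a track of $H'$, the path in (S1) must use only tracks and traced pointer edges. For a pointer edge $v\to w$, the vertex $v$ must not be a gate, $\varphi$ must preserve both locations, and $\varphi(v)\to\varphi(w)$ must be a pointer edge. All this, and (S2), can be verified by (C1)–(C3).

The output is $H'$, subdivided to be local. So if $\mathcal C'$ is unbounded, then $\mathcal C$ is unbounded.

### 6.2 The checker $\mathcal C^+$

Include the run of a tree automaton in the labels $Q$ of $\mathcal C'$. Its tree condition then consists of local conditions on the root label and on the labels of each node and its children. Let $\eta$ be a morphism from $Q^*$ to a finite monoid recognizing its word language $R$.

A *type* is a pair $(q,\mu)$ of a label and a monoid element. It is *two-way* if $q$ describes an output edge towards the parent.

On a term $M^+$, the checker $\mathcal C^+$ guesses:

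- a label from $Q$ for each non-auxiliary node, treating $j$-calls as redexes;
- a type for every $j$-call and every definition;
- a number in $\{1,\dots,K^+\}$ for some of the $j$-calls and definitions.

For non-auxiliary nodes $y$ above $z$, let $w(y,z)$ be the product of the $\eta$-values along the path from $y$ to $z$. In this product we omit auxiliary nodes, and insert a definition's $\mu$ just before entering its root. The checker verifies the following.

1. The component $q$ of a definition's type is its root label. The local conditions of $\mathcal C'$ hold, with the component $q$ of a $j$-call standing for the label of its head.
2. For every call $z$ with binder $y$, the value $w(y,z)$ equals the component $\mu$ of $z$ if $z$ is a $j$-call. Otherwise it lies in $\eta(R)$.
3. Every $j$-call has a definition of the same type, and of the same number if the call is numbered. Numbered definitions of one variable have distinct numbers.
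4. Two-way calls and definitions are numbered, and the pointers of two-way calls are traced, with congestion at most $K^+$. Every two-way definition matches exactly one call by variable and number.

Condition 2 is a regular word condition. The others use (C1)–(C3).

The output $H^+$ is the network described by the $Q$-labels. Two kinds of edges need an interpretation: *call edges*, from a $j$-call towards its head, and *return edges*, from the root of a definition towards its parent.

- A return edge becomes a track to the matching call.
- A call edge at a numbered call goes to a new relay vertex at that call, then by a pointer edge to a relay at the binder, and then by a track to the matching definition. The binder has one relay for each variable, number and target vertex.
- A call edge at an unnumbered call goes to a new vertex without outgoing edges.

This network has bounded width. Subdivide it to make it local.

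*Proof of part 1.* Let $M^+$ be accepted with an $n$-good output. Select for each $j$-call a definition as in condition 3, and let $M\in\mathcal M_j$ be the labelled unfolding. It satisfies the local conditions of $\mathcal C'$ by condition 1.

Every sequence of steps from $y$ to a descendant $z$ has $\eta$-value $w(y,z)$. This follows by induction on its length. The only nontrivial case is a final jump to a definition. By (E), the sequence has passed through the redex holding that definition, and then from the redex's head to the call. By induction and condition 2, the latter part has value $\mu$, which is the inserted factor. So $M$ satisfies the word condition, and $\mathcal C'$ accepts it.

Give each vertex of the output on $M$ the rank of its original in $H^+$. Each edge corresponds in $H^+$ either to a possibly subdivided edge to the original of its target, or to an edge to a vertex of rank $0$. For return edges this uses condition 4. We therefore have a ranking, and the output on $M$ is $n$-good. Section 6.1 completes the proof. ∎

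### 6.3 Proof of part 2

Fix $g$, which we may assume positive and nondecreasing. Take a term $M$ accepted by $\mathcal C$ whose output $H$ has a $g'$-large family. Let $K$ bound the width of the outputs of $\mathcal C$. Take $M^+$ and a bijective selection from Lemma 6(3).

The steps below never change the number or colours of the systems. For a system of colour $i$, the height needed before a step depends only on $g$, $k_i$ and the height needed afterwards. So $g'$ can be chosen by working backwards.

#### Step 1: thin the systems

For each colour separately, do three things.

1. Apply Lemma 10 to the hubs in $M$, obtaining disjoint zones $Z$.
2. Apply Lemma 11 inside each zone, making the system a comb or a nest.
3. Apply Lemma 10 in $M^+$, locating each hub at its anchor. This gives disjoint connected zones $Z^+$ containing the remaining anchors.

The *spine* of a comb is the path in $M$ from its highest remaining anchor to its lowest. It lies in $Z$, and both its ends lie in $Z^+$.

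#### Step 2: straighten the wires

Call a pointer edge on a wire *long* if its system is a comb and its target is located on that comb's spine. Call the other pointer edges on wires *short*.

*The short edges have bounded congestion.* It suffices to bound the number that leave a subtree $S$ of $M$. Pointer edges never enter a subtree, so at most $K$ edges enter $S$. Each lies on at most $r$ wires. Thus, for any set of wires,
$$\#\{\text{exits from }S\}\le rK+\#\{\text{wires starting in }S\text{ and ending outside}\}. \tag{2}$$
The systems whose zones lie wholly inside or wholly outside $S$ therefore contribute at most $rK$ exits together. There are at most $c$ other systems. Consider one of them.

*Nest.* Let the region of a hub $w$ consist of the nodes whose lowest anchor above is $a(w)$. These regions are disjoint. The tree path between the locations of a hub and its child stays in their two regions. Hence at most $2r$ wires have exactly one end in $S$, and (2) applies.

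*Comb.* If $S$ misses the spine, it contains at most one hub, and (2) applies. Otherwise let $S'$ be the larger of $S$ and the subtree at the top of the spine. A short edge leaving $S$ also leaves $S'$. All hubs are in $S'$, so (2) applies to $S'$.

This proves the bound on short edges.

Define $H'$ as follows. Move every hub to its anchor. The root hubs become the sources, and the non-leaf hubs remain gates. For each wire, keep a private copy of each long edge and its two ends. Replace the stretches between these edges and the hubs by single tracks. Delete everything else.

The paths from anchors to the old hub locations are disjoint within a colour. The span of a new track is covered by such paths and by the spans of the tracks and short edges in its stretch. So $H'$ has bounded width.

Map each vertex to its original, and let $U$ consist of the vertices of $H$ that reach a remaining root hub. The stretches are nonempty, because pointer edges of wires do not touch hubs, and calls are not binders. We thus have a simulation. After tracing the short edges, $\mathcal C'$ accepts it for a computable $K'$.

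From now on, $H'$ denotes the subdivided output. It has the following property:

> **(U)** Every upward track runs along a spine.

Indeed, the tracks of a nest go downwards. Before subdivision, a track of a comb starts on the spine and ends below its top.

#### Step 3: pass to $M^+$

Transfer the accepting labelling of $\mathcal C'$ to $M^+$. Give each $j$-call and its definition the type $(q,\mu)$, where $q$ is the definition's root label and $\mu$ is the value of the path in $M$ from the binder to the call. Conditions 1 and 2 of Section 6.2 hold, by the same computation as there.

*The pointers of two-way calls have bounded congestion.* By (U), the step from a two-way call to its definition belongs to a spine. Let $S$ be a subtree of $M^+$ with a non-auxiliary root. If the pointer of this call leaves $S$, that step of the spine leaves $S$ too.

By (E), spines enter $S$ only at its root, so they enter at most $c$ times in total. At most $c$ spines start in $S$ and end outside, because their zones $Z^+$ must contain the root of $S$. So at most $2c$ such pointers leave $S$. A pointer leaving the subtree of an auxiliary node also leaves the subtree of the redex holding that list. This proves the bound.

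For a type-preserving selection $\sigma$, let $H_\sigma$ be $H'$ viewed on $M^+$, with the call edges of each $j$-call $z$ leading directly to $\sigma(z)$. We will never change the selection of a two-way call, so return edges stay fixed.

Let $x$ be a variable of order $j$, and let $S_x$ be the body of its binder. All call edges of $x$ leave $S_x$. No call edge or pointer edge enters $S_x$. The only entering edges are local tracks and return edges, and we have just bounded the latter. Consequently:

> **(F)** A bounded number $K_1$ of edges enter $S_x$, for every $x$ and $\sigma$.

Define the class of a call edge to be the type of its call together with the number of its target vertex. Redirecting $u$ to $u'$ means setting $\sigma(u):=\sigma(u')$. Then (R1)–(R3) hold for a bounded constant $K_2$, with (R3) following from (F). Take $B$ and a nondecreasing function $N$ from Lemma 12.

#### Step 4: bound the number of calls used

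For each system, choose one branch of hubs. Call all the wires along that branch its *guard*. A guard uses at most $rK_2$ calls of each variable.

Process the systems in order of colour. The *current part* of a system is its guard until it has been processed, and its final rooted system afterwards. While processing a system, protect the two-way calls and all calls used by the current parts of the other systems.

Consider a system of colour $i$, and put $N_i=N(g(k_i))$. Earlier processing has changed at most $K_2k_iN_i$ edges.

- If its arity is $1$, the system equals its guard and is intact.
- Otherwise, take a side subtree, including the wires into it, at each of the first $K_2k_iN_i+1$ hubs of the guard. These are edge-disjoint, so one is intact. We may assume that all have height at least $N_i$. The guard and one further wire provide a trunk to the intact one.

In either case, Lemma 12 gives a rooted system of height $g(k_i)$ that starts at the same source. The current parts remain vertex-disjoint.

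*The final systems together use boundedly many calls of each variable $x$.* Every wire and trunk in a current part starts and ends at hubs of $H'$, hence in its zone $Z^+$. If this zone lies wholly inside or wholly outside $S_x$, the path leaves $S_x$ as often as it enters. By (F), all such systems together use at most $rK_1$ calls of $x$, at any time.

There are at most $c$ other systems. Let $T$ be the sum of the numbers of calls of $x$ used by their current parts. Initially $T\le crK_2$. When one of them is processed, at most $2c+rK_1+T$ calls of $x$ are protected. So the new value of $T$ is at most
$$2T+2c+rK_1+B.$$
This happens at most $c$ times, which proves the bound.

For each variable, number the definitions selected by used or two-way calls, and give those calls the matching numbers. Trace the two-way pointers. A computable $K^+$ suffices. Conditions 3 and 4 hold because redirections preserve types and leave two-way calls unchanged. Thus $\mathcal C^+$ accepts $M^+$.

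The final systems survive in $H^+$, with relays inserted in their call edges. A relay is shared only by edges with the same target, so the disjointness conditions persist. The new pointer edges touch only relays. Every source reaches a root hub along its trunk. Hence $H^+$ has a $g$-large family. ∎

This proves Proposition 9, and with it Proposition 5 and Theorem 1.

## 7. Proof of Corollary 2

The Strahler number of a tree is the greatest height of a complete binary topological minor. It is monotone under $\sqsubseteq$, so it is bounded on $L(G)$ exactly when it is bounded on $L(G){\downarrow}$. This holds exactly when every star in the patterns computed for $L(G){\downarrow}$ has a context with one hole.

A *piecewise testable* language is a Boolean combination of sets $\{t:s\sqsubseteq t\}$. We follow the argument of [8]. Put $L=L(G)$ and $L'=L(G')$. Separability is semidecidable by (O). We claim that inseparability is equivalent to the existence of a finite set $F$ with
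$$(L\cap D_F){\downarrow}=(L'\cap D_F){\downarrow}=D_F\ne\emptyset .$$
This condition is semidecidable by Theorem 1, since scheme languages are effectively closed under intersection with regular languages.

If the condition holds, there is an infinite increasing chain alternating between $L$ and $L'$. Membership in a piecewise testable language is eventually constant on that chain, so there is no separator.

Conversely, suppose there is no separator. Then for every $k$ there are $t_k\in L$ and $t'_k\in L'$ with the same embedded trees of size at most $k$. By (K), pass to a subsequence on which both sequences increase. They have the same downward closure, and this is the required $D_F$. ∎

## 8. Proof of Theorem 3

### 8.1 An undecidable clause problem

Fix finitely many predicates, including a binary predicate $S$. A *fact* is a predicate applied to natural numbers. A *clause* has the form
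$$p(\vec x)\wedge p'(\vec y)\ \Longrightarrow\ \alpha_1\vee\dots\vee\alpha_l\qquad(l\ge1).$$
The variables on the left are distinct. The arguments of the atoms $\alpha_i$ have the form $0$, $z$ or $z+1$, where $z$ is one of these variables. A *model* is a finite set of facts that contains $S(0,0)$ and satisfies all clauses.

**Lemma 13.** *It is undecidable whether a finite set of clauses has a model.*

*Proof.* The arguments on the right are monotone in the variables, and no variable repeats on the left. So the coordinatewise downward closure of a model is a model.

In a downward closed model, list the maximal points of $S$ as $c_1,\dots,c_h$, with increasing first coordinates and hence decreasing second coordinates. For $u=(x,y)=c_i$ and $u'=(x',y')=c_{i'}$, we have:

| Notation | Atom | True exactly when |
|---|---|---|
| $[u<u']$ | $S(x+1,y')$ | $i<i'$ |
| $[u\le u']$ | $S(x,y')$ | $i\le i'$ |
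| $[u\ll u']$ | $S(x+1,y'+1)$ | $i+1<i'$ |
| $[u\text{ not first}]$ | $S(0,y+1)$ | $i>1$ |
| $[u\text{ not last}]$ | $S(x+1,0)$ | $i<h$ |

We reduce from the standard undecidable finite tiling problem. Its input is a finite set of tiles, horizontal and vertical compatibility relations, and tiles $t_0,t_1$. It asks whether some $h\times h$ square has a tiling with $t_0$ at $(1,1)$ and $t_1$ at $(h,h)$.

Introduce a 4-ary predicate $T_t$ for each tile $t$. With $u,v,u',v'$ denoting pairs of variables, take the following clauses. Those with one premise get a dummy second premise $S(w)$.

1. $S(u)\wedge S(v)\Rightarrow[u<u]\vee[v<v]\vee\bigvee_tT_t(u,v)$.
2. For horizontally incompatible $t,t'$:
$$T_t(u,v)\wedge T_{t'}(u',v')\Rightarrow[u'\le u]\vee[u\ll u']\vee[v<v']\vee[v'<v].$$
3. The symmetric clauses for vertically incompatible tiles.
4. For $t\ne t_0$: $T_t(u,v)\Rightarrow[u\text{ not first}]\vee[v\text{ not first}]$.
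5. For $t\ne t_1$: $T_t(u,v)\Rightarrow[u\text{ not last}]\vee[v\text{ not last}]$.

In a downward closed model, clause 1 supplies a tile for each pair $(c_i,c_l)$. By the table and clauses 2–5, any choice of these tiles is a valid tiling.

Conversely, given a tiling, take $S=\{(x,y):x+y\le h-1\}$, and add the fact $T_t(c_i,c_l)$ when position $(i,l)$ has tile $t$. Every non-maximal point $u$ of $S$ satisfies $[u<u]$, so clause 1 holds. The table verifies the other clauses. ∎

### 8.2 The scheme

Use a nullary letter $e$, a unary letter $a$ and a binary letter $b$. Write $\sqcup$ for $\mathsf{br}$ and $\sqcap$ for $b$. Let $\vec f$ contain one variable $f_p$ of sort $o^k\to o$ for each predicate $p$ of arity $k$.

For an atom $\alpha=p(\vec s\,)$, write $f(\alpha)$ for $f_p\,\vec s$, reading $0$ as $e$ and $z+1$ as $a\,z$. Let $\Phi_{p,p'}$ be the $\sqcup$, over all clauses with premises $p(\vec x)$ and $p'(\vec y)$, of $f(\alpha_1)\sqcap\dots\sqcap f(\alpha_l)$. If there is no such clause, let it be $e$.

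The scheme has start symbol $Z$ and rules
$$
\begin{aligned}
Z&\to P\,(I_p)_p, &\qquad I_p\,\vec x&\to x_1\sqcup\dots\sqcup x_k,\\
P\,\vec f&\to f_S\,e\,e\ \sqcup\ P\,(A_p\,\vec f\,)_p,\\
A_p\,\vec f\,\vec x&\to f_p\,\vec x\ \sqcup\ P\,(B_{p,p'}\,\vec f\,\vec x)_{p'},\\
B_{p,p'}\,\vec f\,\vec x\,\vec y&\to f_{p'}\,\vec y\ \sqcup\ \Phi_{p,p'}.
\end{aligned}
$$
A family such as $(I_p)_p$ denotes a sequence of arguments, one per predicate. The scheme has order two.

Interpret $e$ as $0$, $a$ as $+1$, $\sqcap$ as minimum and $\sqcup$ as maximum. The value of a finite tree is then the least number of letters $a$ on a branch. Let $P_t$ be the $t$-th approximant of $P$, with $P_0$ constantly $-\infty$. Both minimum and successor distribute over maximum. Hence the supremum of the values of trees in the language is
$$V=\sup_t P_t\big((I_p)_p\big).$$
We show that $V$ is finite exactly when the clauses have a model.

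For a set $X$ of facts and a fact $u$, let $X_u$ be the set of $u'\in X$ such that every clause instance with premises $u,u'$ has a conclusion atom in $X$. Let $\mathcal F_0$ contain all sets of facts, and define
$$X\in\mathcal F_{t+1}\iff S(0,0)\in X\ \text{ and }\ \{u\in X:X_u\in\mathcal F_t\}\in\mathcal F_t. \tag{3}$$
By induction, each $\mathcal F_t$ is closed under supersets, and $\mathcal F_{t+1}\subseteq\mathcal F_t$. Induction using the rules also gives
$$P_t(\vec f\,)\le n\iff\{p(\vec i\,):f_p(\vec i\,)\le n\}\in\mathcal F_t .$$
So $V\le n$ exactly when the finite set $W_n$ of facts with all coordinates at most $n$ lies in every $\mathcal F_t$.

Suppose $X$ is a model. Then $X_u=X$ for all $u\in X$, so $X$ lies in every $\mathcal F_t$. So does any $W_n\supseteq X$, and $V$ is finite.

Conversely, suppose $V\le n$. Restricted to subsets of $W_n$, the decreasing sequence $\mathcal F_t$ stabilizes at a nonempty family $\mathcal F$. Choose an inclusion-minimal $X\in\mathcal F$. By (3), $S(0,0)\in X$, and the set $\{u\in X:X_u\in\mathcal F\}$ belongs to $\mathcal F$. By minimality this set equals $X$. Thus $X_u\in\mathcal F$ for every $u\in X$, and minimality gives $X_u=X$. So $X$ is a model.

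The diagonal problem for the letter $a$ asks whether $V=\infty$. By Lemma 13, it is undecidable.

Finally, consider the alternating B-automaton that branches universally at $\mathsf{br}$, branches existentially at $b$, and increments its counter at $a$. It imposes no other condition. It accepts with bound $n$ if the existential player can keep the counter at most $n$ on every play.

By König's lemma, she can do so exactly when she can do so in every finite approximant, with cut-off leaves valued $0$. The calculation above is unchanged when $P_0=0$. So this automaton accepts the Böhm tree for some bound exactly when the clauses have a model. This proves Theorem 3. ∎
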